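# A SHORT PROOF THAT LYAPUNOV EXPONENTS COINCIDE IN WEAK RANDOM POTENTIALS

Claude

*Autonomous unpublished manuscript*

We consider a drifted nearest-neighbor random walk on $\mathbb Z^d$, $d\ge4$, in a nonnegative i.i.d. potential. We give a short, self-contained proof of Flury's theorem that the quenched and annealed Lyapunov exponents agree when the potential is weak. The proof needs only a second moment of the potential. It also shows that the difference of the two free energies is bounded in $L^2$, uniformly in the number of steps.

*AMS subject classifications.* Primary 60K37; secondary 60K35, 82B44.

*Key words and phrases.* Random walk, random potential, Lyapunov exponents, second moment method.

## 1. Introduction and main results.

**1.1.** *The walk and the potential.* Fix $h>0$. Under $P$, with expectation $E$, let $(S(n))_{n\ge0}$ be the random walk on $\mathbb Z^d$ that starts at the origin and has step distribution

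$$p(y)=\frac{\exp(hy_1)}{2d-2+2\cosh h},\qquad y\in\{\pm e_1,\dots,\pm e_d\}.$$

Here $y_1$ is the first coordinate of $y$. Under $\mathbb P$, with expectation $\mathbb E$, let $V=(V_x)_{x\in\mathbb Z^d}$ be i.i.d. nonnegative random variables with $\mathbb EV_0^2<\infty$. For $\beta\ge0$, the *quenched* and *annealed partition functions* are

$$Z^{\rm qu}_N=E\Big[\exp\Big(-\beta\sum_{n=1}^NV_{S(n)}\Big)\Big],\qquad Z^{\rm an}_N=\mathbb EZ_N^{\rm qu}.$$

A *path* $\gamma=(\gamma(0),\dots,\gamma(n))$ is a nearest-neighbor sequence with $\gamma(0)=0$. We write $|\gamma|=n$ for its length, $p(\gamma)$ for the product of its step probabilities, and $\ell_x(\gamma)$ for the number of its visits to $x$ at times $1,\dots,n$. Put

$$\varphi(k)=-\log\mathbb E e^{-\beta kV_0},\qquad \Phi(\gamma)=\sum_x\varphi(\ell_x(\gamma)),\qquad\lambda=\varphi(1).$$

Then $\mathbb Ee^{-\beta\ell(\gamma)\cdot V}=e^{-\Phi(\gamma)}$. The function $\varphi$ is nonnegative and nondecreasing, and Jensen's inequality gives, for $k\in\mathbb N_0$,

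$$\varphi(k)\le\lambda k,\qquad 0\le\Phi(\gamma)\le\lambda|\gamma|,\qquad\lambda\le\beta\,\mathbb EV_0.\tag{1.1}$$

**1.2.** *The two exponents.* The *Lyapunov exponents* are

$$m^{\rm qu}(h,\beta)=-\lim_{N\to\infty}\frac1N\log Z^{\rm qu}_N,\qquad m^{\rm an}(h,\beta)=-\lim_{N\to\infty}\frac1N\log Z^{\rm an}_N.$$

Their general theory is due to Sznitman [17] in the continuum, and to Zerner [19] and Flury [9] on the lattice. Sznitman conjectured that they agree in high dimensions at weak disorder, as they do for directed polymers [3]. Flury [10, Theorem C] proved this for $d\ge4$, $h>0$ and small $\beta$, assuming $\mathbb EV_0^d<\infty$. For bounded potentials he also obtained

$$\mathbb E|\log Z_N^{\rm qu}-\log Z_N^{\rm an}|\le K(1+\beta\sqrt N),\tag{1.2}$$

with $K$ independent of $N$ and of small $\beta$.

Zygouras [20] proved the equality for crossing walks in arbitrary directions, with bounded potentials. Ioffe and Velenik [13, 14] removed the moment assumptions. They also proved that the ratio of the partition functions converges and that the endpoint is diffusive, two questions we do not address. The notes [11] give an exposition.

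These proofs start from a mass gap for the self-interacting annealed model. It is established in [10] and [20], and taken from the Ornstein–Zernike theory of [12] in [13, 14]. Two interacting copies of the path must then be controlled. In [10] and [13] this is done by synchronizing them at common renewal levels, and in [14] by local limit bounds. The proof below needs no mass gap beyond that of the free walk, no synchronization, and no local estimate beyond that for simple random walk.

**1.3.** *Main results and method.* From now on $d\ge4$. Constants may depend on $d$, $h$ and the law of $V_0$, but never on $N$ or $\beta$.

**THEOREM A.** *There are $\beta_0>0$ and $K<\infty$ such that the following holds for every $\beta\in[0,\beta_0]$.*

(a) *Both exponents exist, the quenched one $\mathbb P$-almost surely and in $L^2(\mathbb P)$, and*
$$m^{\rm qu}(h,\beta)=m^{\rm an}(h,\beta).$$

(b) *For all $N\in\mathbb N$,*
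$$\mathbb E\big(\log Z^{\rm qu}_N-\log Z^{\rm an}_N\big)^2\le K.$$

This contains Flury's theorem. Part (b) improves (1.2) by removing both the term $\beta\sqrt N$ and the boundedness assumption.

A path $\gamma$ of length $N\ge1$ is a *bridge* if $0<\gamma_1(k)\le\gamma_1(N)$ for $1\le k\le N$. Let $\mathcal B_N$ be the set of these paths. For a number $m$ to be chosen, put

$$W_N=e^{mN}\sum_{\gamma\in\mathcal B_N}p(\gamma)e^{-\beta\ell(\gamma)\cdot V}\ \le\ e^{mN}Z_N^{\rm qu}.$$

This is a smooth function of finitely many $V_x$. We write $|\nabla W_N|$ for the Euclidean norm of its gradient.

**THEOREM B.** *There are $\beta_0,c>0$ and $C<\infty$ with the following property. For every $\beta\in[0,\beta_0]$ there is $m\ge0$ such that, for all $N\in\mathbb N$,*

(a) $\mathbb EW_N\ge c$;

(b) $\mathbb E\big[W_N^2+|\nabla W_N|^2\big]\le C$;

(c) $\mathbb E\big(e^{mN}Z_N^{\rm qu}\big)^2\le C$.

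Parts (a) and (c) together give the second moment estimate of [10, Theorem D].

The idea behind (b) is as follows. After an exponential tilt, an annealed bridge is a string of independent pieces. Take two independent strings and choose a maximal *matching* among the pairs of pieces that intersect. The total length of the matched pieces dominates the interaction of the two strings. Since the pieces are ordered from left to right, the matched indices increase in both strings. Each matched pair is therefore followed by fresh randomness in both strings, and the second moment is bounded by a geometric series.

To pass from moments to logarithms we use the next lemma.

**LEMMA C.** *Let $\Lambda\subset\mathbb Z^d$ be finite and write $V=(V_x)_{x\in\Lambda}$. Let $w:\mathbb R^\Lambda\to(0,\infty)$ be smooth and nonincreasing in each coordinate, with $\log w$ convex. Suppose that*

$$\mathbb Ew(V)\ge c>0,\qquad\mathbb E\big[w(V)^2+|\nabla w(V)|^2\big]\le C.$$

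*Then $\mathbb E\big(\log(c/2)-\log w(V)\big)_+^2$ is bounded by a constant depending only on $c$, $C$ and $\mathbb EV_0^2$.*

PROOF. Put $f=\log w$, $\eta=c^2/(8C)$ and $L=(2/c)\sqrt{C/\eta}$. The Paley–Zygmund and Markov inequalities give

$$\mathbb P[w(V)\ge c/2]\ge2\eta,\qquad \mathbb P\big[|\nabla w(V)|^2>C/\eta\big]\le\eta.$$

Hence $A=\{u:f(u)\ge\log(c/2),\ |\nabla f(u)|\le L\}$ satisfies $\mathbb P[V\in A]\ge\eta$. Define

$$g(v)=\sup_{u\in A}\big\{f(u)+\nabla f(u)\cdot(v-u)\big\}.$$

By convexity $g\le f$, with equality on $A$. The function $g$ is convex, $L$-Lipschitz and nonincreasing in each coordinate. At every point it therefore has a subgradient $s$ with $|s|\le L$ and all $s_x\le0$.

Let $V'$ be an independent copy of $V$, and let $V^{(x)}$ be $V$ with $V_x$ replaced by $V'_x$. If $s$ is a subgradient at $V$, then

$$g(V)-g(V^{(x)})\le|s_x|(V'_x-V_x)\le|s_x|V'_x.$$

Integrate over $V'$ first. The Efron–Stein inequality [4, Theorem 3.1], which is the first inequality below, gives

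$$\operatorname{Var}g(V)\le\sum_x\mathbb E\big(g(V)-g(V^{(x)})\big)_+^2\le L^2\,\mathbb EV_0^2.$$

On the event $\{V'\in A\}$ we have $\log(c/2)-f(V)\le g(V')-g(V)$. By independence,

$$\eta\,\mathbb E\big(\log(c/2)-f(V)\big)_+^2\le\mathbb E\big(g(V')-g(V)\big)_+^2=\operatorname{Var}g(V).\qquad\square$$

PROOF OF THEOREM A. Put $Y_N=\log Z_N^{\rm qu}+mN$. Since $(Y_N)_+\le e^{Y_N}$, Theorem B(c) bounds $\mathbb E(Y_N)_+^2$. The function $W_N$ is nonincreasing in each $V_x$, and it is log-convex by Hölder's inequality. Since $Y_N\ge\log W_N$, Theorem B(a), (b) and Lemma C bound $\mathbb E(Y_N)_-^2$. Thus $\mathbb EY_N^2$ is bounded uniformly in $N$ and $\beta\le\beta_0$.

Theorem B(a), (c) also give

$$c\le e^{mN}Z_N^{\rm an}\le\sqrt C.$$

This proves part (b) and shows that $m^{\rm an}(h,\beta)=m$. Finally $\sum_N\mathbb E(Y_N/N)^2<\infty$, so $Y_N/N\to0$ almost surely and in $L^2$. Hence $m^{\rm qu}(h,\beta)=m$. $\square$

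Several ingredients are borrowed.

- Irreducible bridges and their normalization to a probability law come from Ornstein–Zernike theory [7, 10, 12]. The path surgery in Section 4 is that of [10, Lemma 2.8].
- Smallness of $\beta$ is already used for the mass gap in [20]. Small tilts of regeneration blocks are used for walks in random environment in [18]. The generating function argument in Proposition 2.1 is the one behind Kendall's renewal theorem [15].
- Lemma 3.1 has close relatives in [1, 2]. The expansion in Proposition 3.2 is a form of Khas'minskii's argument, and [13] applies such an expansion to synchronized steps.
- Lemma C adapts a device of Talagrand, used for polymers by Carmona and Hu [6] and for pinning models in [5]. We replace the concentration inequality used there by the Efron–Stein inequality.

We have not seen the matching argument in this context before.

It remains to prove Theorem B. Section 2 constructs the independent pieces and proves part (a). Section 3 treats two independent strings of pieces, and Section 4 deduces parts (b) and (c).

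## 2. Renewal structure of bridges.

A concatenation of bridges is a bridge. Apart from their initial points, its factors occupy disjoint slabs $\{L_{i-1}<x_1\le L_i\}$ with $0=L_0<L_1<\cdots$. In particular, $\Phi$ is additive over the factors.

A bridge $\gamma$ splits into two bridges at a time $0<k<|\gamma|$ exactly when

$$\gamma_1(i)\le\gamma_1(k)<\gamma_1(j)\qquad\text{for all }i\le k<j.$$

It is *irreducible* if there is no such time. Let $\mathcal I$ be the set of irreducible bridges. The splitting times of a concatenation of bridges are the junctions together with the splitting times of the factors. Every bridge therefore factors uniquely into elements of $\mathcal I$.

**2.1.** *Irreducible bridges without potential.* By Markov's inequality,

$$P[S_1(n)\le0]\le\rho^n,\qquad\text{where }\rho=Ee^{-hS_1(1)}=\frac d{d-1+\cosh h}<1.\tag{2.1}$$

**PROPOSITION 2.1.** *We have $\sum_{\gamma\in\mathcal I}p(\gamma)=1$, and there is $a>0$ such that*

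$$M:=\sum_{\gamma\in\mathcal I}p(\gamma)e^{2a|\gamma|}<\infty.$$

PROOF. Let $b_0=1$, let $b_N=\sum_{\gamma\in\mathcal B_N}p(\gamma)$, and put

$$B(z)=\sum_{N\ge0}b_Nz^N,\qquad F(z)=\sum_{\gamma\in\mathcal I}p(\gamma)z^{|\gamma|}.$$

Both series converge for $|z|<1$, where unique factorization gives $B=1+FB$.

Let $\alpha=P[S_1(k)>0\ \forall k\ge1]$ and $\alpha'=P[S_1(k)\ge0\ \forall k\ge1]$. The drift is positive, so $\alpha'\ge\alpha>0$. With $n=\lfloor N/2\rfloor$, consider the independent events

$$\{S_1(k)>0\text{ for }1\le k\le n\},\qquad\{S_1(k)\le S_1(N)\text{ for }n\le k\le N\}.$$

By (2.1), and by reversing the order of the steps in the second event, their probabilities are $\alpha+O(\rho^n)$ and $\alpha'+O(\rho^n)$. Both events occur if the first $N$ steps form a bridge. If both occur and these steps do not form a bridge, then $S_1(k)\le0$ for some $k>n$, or $S_1(N)-S_1(k)<0$ for some $k<n$. By (2.1), this has probability $O(\rho^n)$. Hence

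$$b_N=\alpha\alpha'+O(\rho^{N/2}).$$

It follows that $H(z)=(1-z)B(z)$ extends analytically to $|z|<\rho^{-1/2}$, with $H(1)=\alpha\alpha'>0$. So $F(z)=1-(1-z)/H(z)$ extends analytically to a neighborhood of $z=1$, and takes the value $1$ there.

Pringsheim's theorem [8, Theorem IV.6] says that a power series with nonnegative coefficients and radius of convergence $R\in(0,\infty)$ is singular at $z=R$. The radius of convergence of $F$ therefore exceeds $1$, and $F(1)=1$. $\square$

We fix such an $a$, small enough that also $\rho\le e^{-2a}$.

**2.2.** *Tilting by the annealed potential.* For the rest of the paper assume $\lambda\le a$. By (1.1) and Proposition 2.1, the function

$$s\longmapsto\sum_{\gamma\in\mathcal I}p(\gamma)e^{s|\gamma|-\Phi(\gamma)}$$

is continuous on $[0,\lambda]$. It is at most $1$ at $s=0$ and at least $1$ at $s=\lambda$. Choose $m\in[0,\lambda]$ where it equals $1$. For every bridge $\gamma$ put

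$$q(\gamma)=p(\gamma)e^{m|\gamma|-\Phi(\gamma)}.$$

Then $q$ is multiplicative under concatenation, and its restriction to $\mathcal I$ is a probability distribution. Since $\big|m|\gamma|-\Phi(\gamma)\big|\le a|\gamma|$,

$$q(\gamma)\ge e^{-a|\gamma|}p(\gamma),\qquad\sum_{\gamma\in\mathcal I}q(\gamma)e^{a|\gamma|}\le M.\tag{2.2}$$

Under a measure $Q$, with expectation $E_Q$, let $\gamma^1,\gamma^2,\dots$ be independent irreducible bridges with law $q$. We call them *pieces* and their concatenation a *string*. Write $t_i=|\gamma^i|$, and call the sums $t_1+\dots+t_i$, $i\ge0$, *renewal times*. By unique factorization, for $\gamma\in\mathcal B_N$,

$$q(\gamma)=Q[N\text{ is a renewal time and the string begins with }\gamma].\tag{2.3}$$

In particular,

$$\mathbb EW_N=\sum_{\gamma\in\mathcal B_N}q(\gamma)=u_N,\qquad\text{where }u_N:=Q[N\text{ is a renewal time}].$$

PROOF OF THEOREM B(a). The single step $e_1$ is an irreducible bridge with $q$-weight at least $\varepsilon=e^{-a}p(e_1)$. Hence $u_N\ge\varepsilon^ku_{N-k}$ for $0\le k\le N$. By (2.2), $Q[t_1>k]\le Me^{-ak}$. Choose $k_0$ with $\sum_{k\ge k_0}Me^{-ak}\le1/2$. Decomposing according to the last renewal time in $[0,N]$, we get

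$$1=\sum_{k=0}^Nu_{N-k}\,Q[t_1>k]\le k_0\varepsilon^{-k_0}u_N+\frac12.$$

So $u_N\ge\varepsilon^{k_0}/(2k_0)$. $\square$

## 3. Two independent strings.

Let $X_i$ be the position of the string after $i$ pieces, with $X_0=0$. The set of sites visited by piece $i$ is

$$R_i=\{X_{i-1}+\gamma^i(k):1\le k\le t_i\}.$$

Let $\ell_x$ be the total number of visits of the string to $x$ at positive times. Take a second, independent string, also under $Q$, and mark the corresponding objects with a tilde.

**3.1.** *A Green function bound.* The next lemma is the only place where $d\ge4$ is used.

**LEMMA 3.1.** *There is $G<\infty$, independent of $\beta$, such that*

$$\sum_{i,j\ge0}Q[X_i-\tilde X_j=z]\le G\qquad\text{for all }z\in\mathbb Z^d.$$

PROOF. The first coordinates of the points $z+\tilde X_j$ increase strictly. By conditioning on the second string, it suffices to bound $\sum_iQ[X_i\in D]$ uniformly over sets $D$ with at most one point in each hyperplane $\{x_1=L\}$.

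Call a path a *hook* if it consists of the step $e_1$ followed by one of the steps $\pm e_2,\dots,\pm e_d$. Hooks are irreducible bridges, and they all have the same $q$-weight. By (2.2), their total weight $\theta$ is at least $e^{-2a}p(e_1)p(e_2)$. Let $k_i$ be the number of hooks among the first $i$ pieces.

Condition on which pieces are hooks and on all the other pieces. This determines the first coordinate of $X_i$, so at most one point of $D$ can be hit. The remaining coordinates of $X_i$ form a known vector plus the position of a simple random walk on $\mathbb Z^{d-1}$ after $k_i$ steps. After $k$ steps, that walk is at any given site with probability at most $C_d(1+k)^{-(d-1)/2}$; see [16, Chapter 2].

The sequence $(k_i)_{i\ge0}$ stays at each value for a geometric time of mean $1/\theta$. Therefore

$$\sum_{i\ge0}Q[X_i\in D]\le C_d\,E_Q\sum_{i\ge0}(1+k_i)^{-(d-1)/2}=\frac{C_d}\theta\sum_{k\ge0}(1+k)^{-(d-1)/2},$$

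and the last series converges for $d\ge4$. $\square$

**3.2.** *Matchings.* Call $(i,j)$ a *contact* if $R_i\cap\tilde R_j\ne\varnothing$. A *matching* is a finite, possibly empty, set of contacts whose first indices are distinct and whose second indices are distinct. Define

$$J=\sup_{\mathcal M}\sum_{(i,j)\in\mathcal M}(t_i+\tilde t_j),$$

the supremum being over all matchings.

**PROPOSITION 3.2.** *There is $\delta\in(0,a/2]$, independent of $\beta$, such that $E_Qe^{\delta J}\le2$.*

PROOF. Suppose that $(i,j)$ and $(i',j')$ are contacts with $i<i'$. Every site of $R_i$ has a smaller first coordinate than every site of $R_{i'}$. The sets $\tilde R_j$ are ordered in the same way, so $j\le j'$. Thus every matching can be listed so that both indices increase strictly.

Put

$$\xi_{ij}=\big(e^{\delta(t_i+\tilde t_j)}-1\big)\,1_{\{(i,j)\text{ is a contact}\}}.$$

Expanding the product over a matching gives

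$$e^{\delta J}=\sup_{\mathcal M}\prod_{(i,j)\in\mathcal M}(1+\xi_{ij})\le1+\sum_{r\ge1}\ \sum_{\substack{i_1<\dots<i_r\\ j_1<\dots<j_r}}\xi_{i_1j_1}\cdots\xi_{i_rj_r}.\tag{3.1}$$

For $k,l\ge0$, let $\mathcal F_{k,l}$ be generated by the first $k$ pieces of the first string and the first $l$ pieces of the second. We claim that

$$\sum_{i>k,\ j>l}E_Q[\xi_{ij}\mid\mathcal F_{k,l}]\le\kappa:=G\,E_Q\big[t_1\tilde t_1\big(e^{\delta(t_1+\tilde t_1)}-1\big)\big].\tag{3.2}$$

For $i>k$ and $j>l$, the pair $(\gamma^i,\tilde\gamma^j)$ is independent of $(\mathcal F_{k,l},X_{i-1},\tilde X_{j-1})$. If its value is $(\gamma,\tilde\gamma)$, then $(i,j)$ is a contact exactly when

$$X_{i-1}-\tilde X_{j-1}\in\big\{\tilde\gamma(n')-\gamma(n):1\le n\le|\gamma|,\ 1\le n'\le|\tilde\gamma|\big\}.$$

This set has at most $|\gamma||\tilde\gamma|$ points and does not depend on $i,j$. Apply Lemma 3.1 to the strings that begin after pieces $k$ and $l$. It shows that, for each point $z$,

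$$\sum_{i>k,\ j>l}Q[X_{i-1}-\tilde X_{j-1}=z\mid\mathcal F_{k,l}]\le G.$$

Summing over $z$ in the above set and averaging over $(\gamma,\tilde\gamma)$ proves (3.2).

In (3.1), all factors but the last are $\mathcal F_{i_{r-1},j_{r-1}}$-measurable. By (3.2) and induction, the term of order $r$ has expectation at most $\kappa^r$.

For $\delta\le a/2$ and $t\ge0$ we have $e^{\delta t}-1\le(2\delta/a)e^{at/2}$ and $t\le(2/a)e^{at/2}$. With (2.2), these give $\kappa\le8\delta a^{-3}GM^2$. Choose $\delta$ so that this bound is at most $1/2$. Then $E_Qe^{\delta J}\le\sum_{r\ge0}2^{-r}=2$. $\square$

**LEMMA 3.3.** *Almost surely,*

$$\sum_x\min(\ell_x,\tilde\ell_x)\le J,\qquad\sum_x\ell_x\tilde\ell_x\le J^2.$$

PROOF. Since $J$ is almost surely finite and the lengths are integers, some matching $\mathcal M$ attains the supremum. Let $x$ be visited by both strings, say $x\in R_i\cap\tilde R_j$. All visits to $x$ are made by these two pieces.

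At least one of the two pieces occurs in $\mathcal M$, because otherwise $(i,j)$ could be added to $\mathcal M$. So $\min(\ell_x,\tilde\ell_x)$ is at most the number of visits to $x$ made by pieces occurring in $\mathcal M$. These pieces have total length $J$, and summing over $x$ gives the first inequality.

The single contact $(i,j)$ is itself a matching, so $\max(\ell_x,\tilde\ell_x)\le t_i+\tilde t_j\le J$. The second inequality now follows from the first. $\square$

## 4. Second moment estimates.

Choose $\beta_0\in(0,1]$ with $\beta_0\mathbb EV_0\le\delta/2$. For $\beta\le\beta_0$, (1.1) gives $\lambda\le\delta/2\le a$, so Sections 2 and 3 apply.

PROOF OF THEOREM B(b). Monotonicity of $\varphi$ and (1.1) give

$$\varphi(k)+\varphi(l)-\varphi(k+l)\le\varphi(\min(k,l))\le\lambda\min(k,l).$$

For two bridges $\gamma,\tilde\gamma$, put $I(\gamma,\tilde\gamma)=\sum_x\min(\ell_x(\gamma),\ell_x(\tilde\gamma))$. By independence of the $V_x$,

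$$\mathbb Ee^{-\beta(\ell(\gamma)+\ell(\tilde\gamma))\cdot V}\le e^{-\Phi(\gamma)-\Phi(\tilde\gamma)+\lambda I(\gamma,\tilde\gamma)}.$$

Differentiating $W_N$ with respect to $V_x$ multiplies the term of $\gamma$ by $-\beta\ell_x(\gamma)$. Hence

$$
\begin{aligned}
\mathbb E\big[W_N^2+|\nabla W_N|^2\big]&\le\sum_{\gamma,\tilde\gamma\in\mathcal B_N}q(\gamma)q(\tilde\gamma)\big(1+\beta^2\ell(\gamma)\cdot\ell(\tilde\gamma)\big)e^{\lambda I(\gamma,\tilde\gamma)}\\
&\le E_Q\big[(1+J^2)e^{\delta J/2}\big].
\end{aligned}
$$

The second step uses (2.3) and Lemma 3.3: the events in (2.3) are disjoint for distinct $\gamma\in\mathcal B_N$, and on each of them $\ell_x(\gamma)\le\ell_x$ for all $x$. By Proposition 3.2, the last expectation is at most

$$C_1:=2\sup_{t\ge0}(1+t^2)e^{-\delta t/2}<\infty.\qquad\square$$

PROOF OF THEOREM B(c). Consider an $N$-step path with $S_1(N)>0$. Let $k$ be its last time in the hyperplane $\{x_1=0\}$. Let $k+n$ be the first later time at which its first coordinate equals $S_1(N)$. The $n$ steps in between form a bridge, and the remaining $l=N-k-n$ steps have zero displacement in the first coordinate.

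Since $V\ge0$, discarding the potential outside this bridge only increases the weight. Writing $W_n^x$ for $W_n$ in the shifted potential $(V_{x+y})_y$, we obtain

$$Z_N^{\rm qu}\le P[S_1(N)\le0]+\sum_{\substack{k+n+l=N\\ k,l\ge0,\ n\ge1}}\ \sum_{x:\,x_1=0}P[S(k)=x]\,e^{-mn}W_n^x\,P[S_1(l)=0].$$

By part (b), $\|W_n^x\|_{L^2(\mathbb P)}\le\sqrt{C_1}$. Also $\rho e^m\le e^{-a}$. Minkowski's inequality and (2.1) now give

$$\big\|e^{mN}Z^{\rm qu}_N\big\|_{L^2(\mathbb P)}\le(\rho e^m)^N+\sqrt{C_1}\sum_{k,l\ge0}(\rho e^m)^{k+l}\le1+\frac{\sqrt{C_1}}{(1-e^{-a})^2}.$$

This completes the proof of Theorem B, and with it that of Theorem A. $\square$

REMARK. The same proof applies to any nearest-neighbor step distribution that has nonzero mean and charges all $2d$ unit vectors. After a lattice symmetry, $p(e_1)>p(-e_1)$, so (2.1) holds with some $\rho<1$. The hooks then generate a possibly biased nearest-neighbor walk on $\mathbb Z^{d-1}$. Its law does not depend on $\beta$, and it satisfies the same bound of order $k^{-(d-1)/2}$. Theorem A therefore holds for drifts in every direction.
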